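\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fM}{\mathfrak M}
\newcommand{\hr}{\hat\rho}
\allowdisplaybreaks

\begin{document}

\title[Sharp logarithmic asymptotics for the viscous $p$-system]
{Sharp logarithmic asymptotics for the one-dimensional isentropic Navier--Stokes equations with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

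\begin{abstract}
We determine the size of the remainder left when the Burgers waves, all higher-order diffusion waves and the cross-family viscous corrections are subtracted from a localized solution of the viscous $p$-system. No smallness is assumed. The answer depends on an explicit function $K$ of the two conserved masses. If $-1\le K<1$, and in particular for small data, the remainder obeys the pointwise estimate with the full limit of Koike's weights and one factor $\log t$. For $|K|<1$ we compute the coefficient of $t^{-1}\log t$; it is nonzero for every small nonzero pair of masses. The range of $K$ cannot be enlarged. At $K=1$ the rate becomes $t^{-1}\log t\,\log\log t$, and for $|K|>1$ the optimal rate is $t^{-1}(\log t)^{1+\log_4|K|}$. The threshold comes from a renewal equation that links the two characteristic families at times $\sqrt t$ and $t$.
\end{abstract}

\maketitle

\section{Introduction}

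This paper concerns localized solutions, of arbitrary size, of the viscous $p$-system
\begin{equation}\label{eq:NS}
 v_t-u_x=0,\qquad u_t+p(v)_x=\nu\Big(\frac{u_x}{v}\Big)_x,\qquad x\in\R,\quad t>0,
\end{equation}
for the specific volume $v$ and the velocity $u$ of a barotropic gas. The far-field state is $(1,0)$, and $p'(1)<0$, $p''(1)\ne0$, $\nu>0$.

A small disturbance splits into two Burgers diffusion waves $\theta_1,\theta_2$, which move with the sound speeds $\lambda_1,\lambda_2$. This picture goes back to Chern and Liu \cite{CL}, Kawashima \cite{Kaw} and Zeng \cite{Ze}, and Liu and Zeng \cite{LZ} made it pointwise. Each wave leaves an algebraic tail in the other family. That tail perturbs the other wave, which then produces a further tail. Van Baalen, Popovi\'c and Wayne \cite{BPW} analyzed this cascade in an $L^2$ setting. Koike \cite{Ko1,Ko2} described it by a hierarchy of higher-order diffusion waves and estimated the error pointwise at each finite order.

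Let $R_i$ be the error after the whole hierarchy has been subtracted; see \eqref{eq:R}. Put $j=3-i$ and $r_i=x-\lambda_i(1+t)$. Letting the order tend to infinity in Koike's weights, and allowing one logarithm, leads to the estimate
\begin{equation}\label{eq:conj}
 |R_i(x,t)|\le C\log(2+t)\Big\{\frac1{r_i^2+1+t}+\frac1{r_j^2+(1+t)^{3/2}}\Big\}.
\end{equation}
This is the form in which we take the endpoint conjecture of \cite[Remark~2.5]{Ko2}. The closest earlier result is due to Li, Wang, Song and Xu \cite{LWSX}. For small data they proved $\|R_i\|_\infty\le C(1+t)^{-1}\log(2+t)$ and a pointwise bound with a larger weight than \eqref{eq:conj}. Their bound is $t^{-3/2}\log t$ at $x=0$, where \eqref{eq:conj} is $t^{-2}\log t$. It also has a second logarithm on the opposite cone and decays like $|x|^{-3/2}$ at infinity. They do not address lower bounds.

The expansions just mentioned require small data, and the difficulty of removing this assumption is discussed in \cite[Section~2]{Ko1}. Large solutions exist globally and return to equilibrium by the work of Kanel' \cite{Kan}. Recently Li and Liu \cite{LL} obtained the uniform rate $t^{-1/2}$ toward weak contact waves of the heat-conducting system under large perturbations, and Zhang and Zhao \cite{ZZ} proved the stability of weak shocks for large data.

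We prove \eqref{eq:conj}, show that its logarithm is necessary, and find exactly for which masses it remains true. Let $M_i$ be the mass of $\theta_i$, and set
\begin{equation}\label{eq:K}
 \mu_1=\frac{M_1}{\nu},\qquad \mu_2=-\frac{M_2}{\nu},\qquad
 K_i=\frac12\Big(\frac{\mu_i}{1-e^{-\mu_i}}-1\Big),\qquad K=K_1K_2,
\end{equation}
with $K_i=0$ if $\mu_i=0$. For data of any size, Theorems~\ref{thm:main} and~\ref{thm:sharp} give the following.
\begin{itemize}
\item If $-1\le K<1$, then \eqref{eq:conj} holds. The logarithm is carried by two explicit Gaussian terms, and the rest of $R_i$ satisfies \eqref{eq:conj} without it.
\item If $K=1$ and $p(v)=av^{-\gamma}$, every solution has $\|R_i\|_\infty\simeq t^{-1}\log t\,\log\log t$.
\item If $|K|>1$, then $\|R_i\|_\infty\lesssim t^{-1}(\log t)^{1+\log_4|K|}$, and the exponent is optimal.
\end{itemize}
For scalar Burgers-type equations a second profile of size $t^{-1}\log t$ is known from Kaikina and Ruiz-Paredes \cite{KR} and Kato \cite{Kat}. The threshold above requires two interacting families.

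Three arguments replace smallness. First, we derive the optimal $L^2$ decay from a Lyapunov functional built on the hyperbolic cosine of a corrected antiderivative. Second, we apply the Cole--Hopf transformation to the solution itself, which gives convergence to the Burgers waves at a rate that makes the remaining nonlinear terms subcritical. Third, we solve the linear feedback between the families. A signal emitted by one wave at time $s$ travels at a distance of order $s$ behind the other wave, and reaches it by diffusion at a time of order $s^2$. The normalized emission rates $\beta_i$ therefore satisfy
\[
 \beta_j(t)=\int_0^\infty\beta_i(s)\,k_i\Big(\frac{2s}{\sqrt t}\Big)\frac{ds}{s}+\text{constant}+\text{small terms},
\]
where $k_i$ has one sign on $(0,\infty)$ and $\int_0^\infty k_i(y)\,dy/y=K_i$. By time $t$ a signal has made about $\log_4\log t$ round trips, and each trip multiplies it by $K$.

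Several ingredients come from earlier work. From \cite{LWSX} we take the Cole--Hopf conjugation of the antiderivative of the remainder, the extraction of a Gaussian mode with a cutoff at time $\sqrt t$, and the observation that this mode feeds back as a divergence. The constant $\varkappa$ in \eqref{eq:alpha} also appears there. The material-derivative identity \eqref{eq:material} is that of \cite{Ko2}; see also \cite{LZ}. The energy estimates use the compensating terms of Kanel' and Kawashima and a weight in the spirit of Alinhac's ghost weight \cite{Al}. Times of large amplitude are controlled by the dissipation, as is also done in \cite{ZZ}.

Section~\ref{sec:main} states the theorems and Section~\ref{sec:exact} derives the equations. Section~\ref{sec:first} describes the solution to first order beyond the Burgers waves. Section~\ref{sec:duh} derives and solves the renewal equation and proves the pointwise bound. Section~\ref{sec:energy} contains the energy estimates and completes the proofs. The convolution lemmas are proved in Appendix~\ref{app}.

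\section{Main results}\label{sec:main}

Let $c=\sqrt{-p'(1)}$, $d=\nu/2$, $p_2=p''(1)$, $\lambda_1=c$ and $\lambda_2=-c$. We always write $j=3-i$. The characteristic variables and their conserved masses are
\[
 u_i=\frac{p_2}{4c}\Big[(-1)^i(v-1)+\frac uc\Big],\qquad M_i=\int_\R u_i\,dx .
\]
With $\mu_i$ as in \eqref{eq:K}, define
\begin{gather*}
 g_i=\frac{e^{-r_i^2/(4d(1+t))}}{\sqrt{4\pi d(1+t)}},\qquad
 \phi_1=1-(1-e^{-\mu_1})\int_{-\infty}^xg_1,\qquad
 \phi_2=1-(1-e^{-\mu_2})\int_x^\infty g_2,\\
 \theta_i=-2d\,\phi_{i,x}/\phi_i,\qquad \zeta_i=g_i/\phi_i .
\end{gather*}
Then $\theta_i$ is the Burgers wave of mass $M_i$, and it is a constant multiple of $\zeta_i$. Let $(\Xi_1,\Xi_2)$ solve the linear system
\begin{equation}\label{eq:Xi}
 \Xi_{i,t}+\lambda_i\Xi_{i,x}+\partial_x\big(\theta_i\Xi_i+\theta_j\Xi_j+\tfrac12\theta_j^2\big)=d\,\Xi_{i,xx},\qquad \Xi_i(\cdot,0)=0 .
\end{equation}
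Iterating in the coupling term $\theta_j\Xi_j$ produces Koike's hierarchy. This is a Volterra iteration, so it converges to $\Xi_i$ on bounded time intervals for all masses. On such intervals $\Xi_i$ is a Schwartz function of zero mass. As in \cite{LWSX}, the remainder is
\begin{equation}\label{eq:R}
 R_i=u_i-\theta_i-\Xi_i-\frac{d}{2\lambda_i}\partial_x(\theta_j+\Xi_j).
\end{equation}

Fix a compact interval $I_0\subset(0,\infty)$ with $1$ in its interior, and assume that $p\in C^{10}$ and $p'<0$ near $I_0$. We call a solution \emph{confined} if
\[
 (v-1,u)\in C([0,\infty);H^6),\qquad u_x\in L^2_{\rm loc}([0,\infty);H^6),\qquad v(x,t)\in I_0\ \text{ for all }(x,t).
\]
The following classical facts supply such solutions.

\begin{lemma}\label{lem:exist}
Let $(v_0-1,u_0)\in H^6$.
\begin{enumerate}
\item[(a)] If $\|(v_0-1,u_0)\|_{H^6}$ is small enough, the solution is confined.
\item[(b)] If $p(v)=av^{-\gamma}$ with $a>0$, $\gamma\ge1$, and $\inf v_0>0$, the solution is confined for a suitable $I_0$.
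\end{enumerate}
\end{lemma}

\begin{proof}
A local solution exists, and it continues as long as its norms stay finite and $v$ stays in a compact set where $p'<0$; see \cite{Se} and \cite[Lemma~2.1]{LWSX}. We recall Kanel's argument \cite{Kan}. Put $\mathcal V(v)=\int_1^v(p(1)-p(s))\,ds$. The identities \eqref{eq:en} and \eqref{eq:BD} below bound $\int\mathcal V(v)\,dx$ and $\int(v_x/v)^2dx$ in terms of the data. By Cauchy--Schwarz they bound $|\int_1^{v(x,t)}\mathcal V(s)^{1/2}ds/s|$. In case (a) the bound is small. In case (b) the integral diverges as $v\to0$ and as $v\to\infty$. So $v$ remains in a fixed compact interval. The Sobolev norms stay finite by Lemma~\ref{lem:H2}, \eqref{eq:E1}, \eqref{eq:moser} and Gronwall's inequality.
\end{proof}

We measure the data by
\[
 E=\int_\R\langle x\rangle|(v_0-1,u_0)|\,dx+\sup_{x\in\R}\,\langle x\rangle^2\|(v_0-1,u_0)\|_{H^6(x,x+1)},\qquad\langle x\rangle=(1+x^2)^{1/2}.
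\]
The weight and the growth factor in the main estimate are
\begin{gather*}
 \Phi_i=\frac1{\rho_i^2}+\frac1{\rho_1\rho_2},\qquad \rho_i=(r_i^2+1+t)^{1/2},\\
 B(t)=\max_{0\le n\le N(t)}|1+K+\dots+K^n|,\qquad N(t)=\lfloor\log_4\log(3+t)\rfloor .
\end{gather*}
Thus $B\le2/(1-K)$ if $-1\le K<1$. For large $t$ we have $B\simeq\log\log t$ if $K=1$, and $B\simeq(\log t)^{\log_4|K|}$ if $|K|>1$.

To state the logarithmic coefficients, put
\begin{gather*}
 \mathsf g(y)=\frac{e^{-y^2/4}}{\sqrt{4\pi}},\qquad
 \varphi_i(y)=1-(1-e^{-\mu_i})\int_{-\infty}^y\mathsf g,\qquad \Theta_i=-\frac{2\varphi_i'}{\varphi_i},\\
 n_i=\int_\R\Theta_i^2\,dy,\qquad X(y)=\int_0^\infty\mathsf g(y+2s)\frac{ds}{\sqrt s},
\end{gather*}
and
\begin{gather}
 \varkappa=\frac{c^2p'''(1)}{3p_2^2}+\frac{c^2}{2p_2}+\frac3{16},\qquad
 \alpha_i=\varkappa\int_\R\varphi_i\Theta_i^3\,dy-\frac{n_j^2}8\int_\R\varphi_i\big[(X/\varphi_i)'\big]^2dy,\label{eq:alpha}\\
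 A_i=(2+K_j)\alpha_i+(1+2K_j)\alpha_j.\label{eq:A}
\end{gather}
These numbers depend on the data only through $M_1$ and $M_2$.

\begin{theorem}\label{thm:main}
Let $\bar E>0$ be arbitrary, and let $(v,u)$ be a confined solution with $E\le\bar E$. There are functions $a_1(t),a_2(t)$ with $|a_i|\le CEB\log(2+t)$ such that, for all $x\in\R$ and $t\ge0$,
\begin{equation}\label{eq:main}
 \Big|R_i-\frac{d^2}{c}\Big\{a_i\,\partial_x\zeta_i+\frac{a_j}{2\lambda_i}(\partial_t+\lambda_j\partial_x)\zeta_j\Big\}\Big|\le CE\,B(t)\,\Phi_i(x,t).
\end{equation}
The constant $C$ depends only on $p,\nu,I_0,\bar E$. In particular,
\begin{equation}\label{eq:main2}
 |R_i(x,t)|\le CE\,B(t)\log(2+t)\,\Phi_i(x,t),
\end{equation}
and \eqref{eq:conj} holds whenever $-1\le K<1$. As $t\to\infty$,
\begin{equation}\label{eq:a-asym}
 a_i(t)=\begin{cases}
 \dfrac{A_i}{2(1-K)}\log t+O\Big(\displaystyle\sum_{n=0}^{N(t)}|4K|^n\Big),&K\ne1,\\[4mm]
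 \dfrac{A_i}{2\log4}\log t\,\log\log t+O(\log t),&K=1.
 \end{cases}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:sharp}
Put $c_i=(d^2/c)\|\partial_x\zeta_i(\cdot,0)\|_\infty>0$.
\begin{enumerate}
\item[(a)] If $|K|<1$, every confined solution with $E<\infty$ satisfies
\[
 \lim_{t\to\infty}\frac{t\,\|R_i(t)\|_\infty}{\log t}=\frac{c_i|A_i|}{2(1-K)} .
\]
We have $(A_1,A_2)\ne0$ if and only if $(\alpha_1,\alpha_2)\ne0$. This is the case for all sufficiently small $(M_1,M_2)\neq0$.
\item[(b)] If $K=1$, every confined solution with $E<\infty$ satisfies
\[
 \lim_{t\to\infty}\frac{t\,\|R_i(t)\|_\infty}{\log t\,\log\log t}=\frac{c_i|A_i|}{2\log4}.
\]
For $p(v)=av^{-\gamma}$ with $\gamma\ge1$, both limits are positive.
\item[(c)] For every pair of masses with $|K|>1$ there is a confined solution with these masses and with $(v_0-1,u_0)\in C_c^\infty$ such that
\[
 \limsup_{t\to\infty}\frac{t\,\|R_2(t)\|_\infty}{(\log t)^{1+\log_4|K|}}>0 .
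\]
\end{enumerate}
\end{theorem}

\begin{remark}
The small norm $E_N$ of \cite{LWSX} controls $E$, so Theorem~\ref{thm:main} covers all the data treated there. As in that paper, we assume spatial decay of derivatives of the data, which is more than the finite-order theorem of \cite{Ko1} requires. Parts (b) and (c) of Theorem~\ref{thm:sharp} concern large masses and do not conflict with a small-data conjecture. If $M_i\ne0$, the term $a_i\partial_x\zeta_i$ represents a slowly growing shift of $\theta_i$. For symmetric data, $\mu_1=\mu_2=\mu$, the threshold is the positive root $\mu\approx2.82$ of $\mu=3(1-e^{-\mu})$.
\end{remark}

\section{Exact equations for the corrected remainder}\label{sec:exact}

\subsection{The normalized characteristic equations}

Substitute $x=(d/c)x'$, $1+t=(d/c^2)t'$, $u_i=cu_i'$, rescale $\theta_i,\Xi_i,R_i$ in the same way as $u_i$, and drop the primes. From now on $t\ge t_0:=c^2/d$, and
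\[
 \lambda_1=1,\quad\lambda_2=-1,\quad r_i=x-\lambda_it,\quad\rho_i=(r_i^2+t)^{1/2},\quad g_i=g(r_i,t),\quad \zeta_i=g_i/\phi_i,
\]
where $g(r,t)=t^{-1/2}\mathsf g(r/\sqrt t)$. Also $\phi_1=\varphi_1(r_1/\sqrt t)$ and $\theta_1=t^{-1/2}\Theta_1(r_1/\sqrt t)$.

Write $U=(u_1,u_2)$, $z=u_2-u_1$, $h=u_1+u_2$, and
\[
 \vartheta=\frac{c^2}{p_2},\quad\kappa=\frac{c^2p'''(1)}{3p_2^2},\quad
 b(z)=\frac1{1+2\vartheta z},\quad P(z)=\frac{p(1)-p(1+2\vartheta z)}{2\vartheta c^2}=z-z^2-2\kappa z^3+\cdots .
\]
Then $v=1+2\vartheta z$, the functions $b$ and $P'$ lie between positive constants, and \eqref{eq:NS} becomes
\begin{equation}\label{eq:zh}
 z_t=h_x,\qquad h_t=\partial_x\big(P(z)+2b(z)h_x\big).
\end{equation}
With $L_i=\partial_t+\lambda_i\partial_x-\partial_x^2$, so that $L_1=L_2+2\partial_x$, this reads
\begin{equation}\label{eq:ui}
 L_iu_i=\partial_x(u_{j,x}+\cN),\qquad\cN=\tfrac12(P-z)+(b-1)h_x .
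\end{equation}
The reflection $(u_1,u_2)(x)\mapsto-(u_2,u_1)(-x)$ preserves \eqref{eq:ui} and \eqref{eq:Xi} and exchanges $\mu_1$ with $\mu_2$. We prove each statement for the first family and use its reflection for the second.

\subsection{The corrected variables}

Set
\[
 w_i=u_i-\tfrac{\lambda_i}2u_{j,x},\qquad q_i=w_i+\tfrac{\lambda_i}4u_j^2,\qquad \xi_i=w_i-\theta_i,\qquad\eta_i=q_i-\theta_i .
\]
Since $L_1u_2=\partial_x(2u_2+u_{1,x}+\cN)$, the cross diffusion cancels in the equation for $w_i$:
\begin{equation}\label{eq:w}
 L_iw_i=\partial_xJ_i,\qquad J_i=\cN-\tfrac{\lambda_i}2\partial_x(\cN+u_{i,x}).
\end{equation}

Give $\partial_x^lu_i$ the \emph{order} $l+1$, and add orders in products. Let $q_\pm=q_1\pm q_2$. Inserting $u_1-u_2=q_-+\frac12h_x-\frac14(u_1^2+u_2^2)$ in the Taylor expansion of $\cN$ gives
\begin{equation}\label{eq:J}
 J_1=-\tfrac12q_-^2+\cP(q_1,q_2)-\tfrac12q_{1,xx}-\tfrac14u_{2,xxx}+\mathcal Q,
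\end{equation}
where
\[
 \cP(q_1,q_2)=\kappa q_-^3+\tfrac14q_-(q_1^2+q_2^2)+(2\vartheta-\tfrac12)q_-q_{+,x}+\tfrac12q_-q_{-,x}.
\]
Here $\mathcal Q$ is a finite sum of monomials in $U,U_x,U_{xx}$ with $C^3$ coefficients depending on $U$. Each monomial has at least two factors and order at least four. Note that
\begin{equation}\label{eq:P}
 \cP(q,0)=(\kappa+\tfrac14)q^3+2\vartheta qq_x,\qquad \cP(0,q)=-(\kappa+\tfrac14)q^3+(1-2\vartheta)qq_x .
\end{equation}

\subsection{Cole--Hopf conjugation}

The function $\cR_i=\xi_i-\Xi_i$ has zero mass, and \eqref{eq:R} gives
\begin{equation}\label{eq:recover}
 R_1=\cR_1+\tfrac12\cR_{2,x}-\tfrac14u_{1,xx}.
\end{equation}
Subtracting the equations for $\theta_i$ and $\Xi_i$ from \eqref{eq:w}, we obtain
\begin{equation}\label{eq:cR}
 L_i\cR_i=\partial_x(f_i-\theta_1\cR_1-\theta_2\cR_2),\qquad f_i=J_i+\sum_{l=1}^2\big(\tfrac12\theta_l^2+\theta_l\xi_l\big).
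\end{equation}
The source $f_i$ does not contain $\Xi_1$ or $\Xi_2$, so we shall need no long-time estimate of the hierarchy.

From $L_i\phi_i=0$ and $\phi_{i,x}=-\frac12\theta_i\phi_i$ we get $L_i(\phi_iW)=\phi_i(L_iW+\theta_iW_x)$ for every $W$. Hence $L_i\zeta_i+\theta_i\zeta_{i,x}=0$, and
\begin{equation}\label{eq:Z}
 Z_i:=\phi_i\int_{-\infty}^x\cR_i\quad\text{satisfies}\quad L_iZ_i=\phi_i(f_i-\theta_j\cR_j),\qquad\cR_i=\partial_x(Z_i/\phi_i).
\end{equation}

\section{Heat kernel estimates and the first correction}\label{sec:first}

\subsection{Envelopes and convolution estimates}

Constants implicit in $\lesssim$ depend only on $p,\nu,I_0,\bar E$. We write
\[
 f=O_k(\omega)\qquad\text{if}\qquad|\partial_x^lf|\lesssim E\,t^{-l/2}\omega\quad\text{for }0\le l\le k .
\]
Such bounds can be multiplied, and multiplication by $\phi_i^{\pm1}$ preserves them. With $\rho=(r^2+t)^{1/2}$, the three \emph{envelopes} are
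\[
 \Gamma(r,t)=t\rho^{-3},\qquad\Lambda(r,t)=t^{1/2}\rho^{-2},\qquad\Omega(r,t)=\min\{t^{1/4}\rho^{-3/2},\,t^{3/4}\rho^{-2}\}.
\]
Each is at most $t^{-1/2}$ and has bounded integral in $r$. A subscript $i$ means evaluation at $r=r_i$. For example, $\theta_i=O_k(\Gamma_i)$ for every $k$. Put $\varpi=(1+|x|/t)^{-2}$ and $\hr_i=\min\{\rho_i,t\}$. All comparisons of weights below follow from
\begin{equation}\label{eq:weights}
 \begin{gathered}
 \Gamma_i\le\Lambda_i\lesssim\Omega_i\simeq t^{1/4}\hr_i^{-3/2}\varpi,\qquad\rho_i^{-1}\simeq\hr_i^{-1}\varpi^{1/2},\\
 \sqrt t\lesssim\hr_i\le t,\qquad\max\{\hr_1,\hr_2\}=t .
 \end{gathered}
\end{equation}
In particular $t^{-5/4}\varpi\lesssim\Omega_i$.

The only input from the energy method is the next proposition. It is proved in Section~\ref{sec:energy}, independently of the pointwise analysis.

\begin{proposition}\label{prop:decay}
For $0\le k\le6$ we have $\|\partial_x^kU(t)\|_{L^2(x-t,x+t)}\lesssim E\,t^{-1/4-k/2}\varpi(x,t)$. Consequently $U=O_5(t^{-1/2}\varpi)$.
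\end{proposition}

On a fixed time interval, all bounds claimed below for the solution follow from this proposition and \eqref{eq:Xi}. So we only evaluate Duhamel integrals at times $t\ge t_1:=4+4t_0^2$. Define
\[
 \cG Y=g_1(t-t_0)*Y,\qquad\cI f=\int_{t_0}^tg_1(t-s)*f(s)\,ds,\qquad\Sigma_a(y)=\int_{t_0}^ys^{-a}\,ds .
\]

\begin{lemma}\label{lem:conv}
Let $\omega$ be an envelope, $a,a'\ge0$ and $0\le n\le2$.
\begin{enumerate}
\item[(a)] If $f=O_n(t^{-a}\omega_1)$, then $\cI f=O_{n+1}(\Sigma_a(t)\omega_1)$.
\item[(b)] If $f=O_n(t^{-a}\omega_2)$, then $\cI f=O_0(\Sigma_a(\hr_1)\omega_1+\hr_1^{-a}\varpi)$ and
\[
 \partial_x\cI f=O_n\big(t^{-1/2}\Sigma_a(\hr_1)\omega_1+\hr_1^{-a}\hr_2^{-1/2}\varpi\big).
\]
\item[(c)] If $f=O_0(t^{-a}\omega_2)$ and $L_2f=O_n(t^{-a'}\Omega_2)$, then
\[
 \partial_x\cI f-\tfrac12f=O_n\big(t^{-1/2}\Sigma_a(\hr_1)\omega_1+\hr_1^{-a'}\varpi\big).
\]
\item[(d)] If $f=O_3(t^{-3/2}\varpi)$, then $\cI f=O_4(t^{-1/4}\varpi)$.
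\item[(e)] If $\|Y\|_1+\|\langle x\rangle^2Y'\|_\infty\lesssim E$, then $\cG Y=O_4(t^{-1/2}\varpi^{1/2})$ and $\partial_x\cG Y=O_2(\rho_1^{-2})$.
\end{enumerate}
A finite sum of majorants in a hypothesis gives the corresponding sum in the conclusion.
\end{lemma}

We shall often split off the mass of a source. If $f=O_n(t^{-a}\Gamma_i)$ and $m(t)=\int f\,dx$, integration from the nearer infinity gives
\begin{equation}\label{eq:split}
 f=m\,g_i+Q_x,\qquad Q=O_{n+1}(t^{1/2-a}\Lambda_i).
\end{equation}
Call $Z$ \emph{tame} if
\[
 Z=O_0(t^{-1/2}),\qquad Z_x=O_0(\Phi_1),\qquad Z_{xx}=O_0\big((\rho_1\rho_2)^{-1}\big),
\]
and call $f$ \emph{negligible} if
\[
 f=O_0(t^{-5/4}\Omega_1+t^{-3/2}\Omega_2),\qquad f_x=O_0\big(t^{-3/2}(\Omega_1+\Omega_2)+t^{-5/2}\varpi\big).
\]
Tame functions are $O_2(t^{-1/2})$. Functions of class $O_2(\Lambda_1)$ are tame, and so is $\cG Y$ in (e). Multiplication by $\phi_1$ preserves negligibility.

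\begin{lemma}\label{lem:end}
Let $m(t)=\int f\,dx$.
\begin{enumerate}
\item[(a)] If $f$ is negligible, then $\cI f$ is tame.
\item[(b)] If $f=O_1(t^{-1}\Gamma_1)$, then $\cI f-g_1\int_{t_0}^tm$ is tame.
\item[(c)] If $f=O_1(t^{-1}\Gamma_2)$, then $\cI f-g_1\int_{t_0}^{\sqrt t}m=O_2(t^{-1/2})$. This difference is tame if, in addition, $L_2f=O_0(t^{-2}\Omega_2)$.
\end{enumerate}
\end{lemma}

\subsection{Convergence to the Burgers waves}

\begin{lemma}\label{lem:burgers}
The functions $u_i-\theta_i$, $\xi_i$ and $\eta_i$ are $O_3(t^{-3/4}\varpi^{1/2})$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:decay} gives $J_1=-\frac12(u_1-u_2)^2+O_3(t^{-3/2}\varpi)$. We remove the terms $u_2^2$ and $u_1u_2$ in turn.

Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\mathcal Jf=\int_{-\infty}^xf-\chi(x/t)\int_\R f$. Then
\[
 L_1\mathcal J(u_2^2)=2u_2^2+\mathcal J\big(L_2(u_2^2)\big)-\|u_2\|_2^2\,L_1[\chi(x/t)].
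\]
Every term of $L_2(u_2^2)=2u_2\partial_x(u_{1,x}+\cN)-2u_{2,x}^2$ has order at least four and at least two factors. The local $L^2$ bounds of Proposition~\ref{prop:decay} therefore give $\int_{|y|\ge|x|}|L_2(u_2^2)|\,dy\lesssim Et^{-3/2}\varpi$. Using the pointwise bounds for derivatives, we get
\[
 L_1\mathcal J(u_2^2)=2u_2^2+O_3(t^{-3/2}\varpi),\qquad\mathcal J(u_2^2)=O_5(t^{-1/2}\varpi).
\]
So $V=\int_{-\infty}^xw_1+\frac14\mathcal J(u_2^2)$ satisfies $V_x=u_1+O_4(t^{-1}\varpi)$ and
\[
 L_1V=-\tfrac12u_1^2+u_1u_2+O_3(t^{-3/2}\varpi)=(u_2-\tfrac12u_1)V_x+O_0(t^{-3/2}).
\]
The maximum principle gives $|V|\lesssim E$. By reflection, $W=\int_{-\infty}^xu_2$ is $O_5(1)$.

Since $L_1W=2u_2+u_{1,x}+\cN$, we have $L_1(Wu_1)=2u_1u_2+O_3(t^{-3/2}\varpi)$. Hence $V^*=V-\frac12Wu_1$ is bounded and satisfies
\[
 V^*_x=u_1+O_4(t^{-1}\varpi),\qquad L_1V^*+\tfrac12(V_x^*)^2=O_3(t^{-3/2}\varpi).
\]
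Put $\psi=e^{-V^*/2}$. Then $L_1(\psi-\phi_1)=O_3(t^{-3/2}\varpi)$. Because $u_1$ and $\theta_1$ have the same mass, the initial value of $\psi-\phi_1$ satisfies the hypothesis of Lemma~\ref{lem:conv}(e). Parts (d) and (e) give $\psi-\phi_1=O_4(t^{-1/4}\varpi^{1/2})$. Both $\psi$ and $\phi_1$ are bounded below, and $V_x^*-\theta_1=-2(\psi_x/\psi-\phi_{1,x}/\phi_1)$. The lemma follows, since $u_1,w_1,q_1$ differ from $V_x^*$ by $O_4(t^{-1}\varpi)$.
\end{proof}

By \eqref{eq:w} and $L_2=L_1-2\partial_x$ we have $L_2q_2=\partial_x(u_1u_2-\frac12u_2^2)+O_2(t^{-2})$. Lemma~\ref{lem:burgers} and the Burgers equation thus give
\begin{equation}\label{eq:Lq}
 L_iq_i=O_2(t^{-3/2}),\qquad L_i\eta_i=O_2(t^{-7/4}).
\end{equation}

\subsection{The algebraic tails}

\begin{lemma}\label{lem:tails}
We have $\eta_i=O_2(t^{-1/4}\Omega_i)$. Moreover,
\begin{equation}\label{eq:third}
 \partial_x^3u_i,\ \partial_x^3\eta_i=O_0(t^{-3/2}\Omega_i+t^{-5/2}\varpi),\qquad U=O_2(\Omega_1+\Omega_2).
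\end{equation}
\end{lemma}

\begin{proof}
Fix $T$. Let $\fM$ be the least constant such that $|\partial_x^k\eta_i|\le\fM Et^{-1/4-k/2}\Omega_i$ for $t\le T$, $k\le2$ and $i=1,2$. It is finite by Proposition~\ref{prop:decay}. By \eqref{eq:w},
\[
 \xi_1=\partial_x\cG Y+\partial_x\cI(J_1+\tfrac12\theta_1^2),\qquad Y=\int_{-\infty}^x\xi_1(y,t_0)\,dy .
\]
Insert $q_i=\theta_i+\eta_i$ in \eqref{eq:J}. The quadratic part is
\[
 \tfrac12\theta_1^2-\tfrac12q_-^2=-\tfrac12q_2^2+\theta_1(q_2-\eta_1)+\eta_1(\eta_2-\tfrac12\eta_1)+\eta_1\theta_2 .
\]
By Lemma~\ref{lem:burgers}, the last three terms are $O_2(t^{-3/4}\Gamma_1)$, $O_2(\fM t^{-1}\Omega_1)$ and $O_2(\fM t^{-3/2}\Gamma_2)$. Here and below we use that $\theta_i$ is exponentially small on $\{\lambda_ix\le0\}$. In $\cP(q_1,q_2)-\cP(0,\theta_2)$, the terms containing $\theta_1$ are $O_2(t^{-1}\Gamma_1)$. The other terms containing $\theta_2$ are $O_2(t^{-5/4}\Gamma_2)$. The remaining ones are $O_2(t^{-2}\varpi)$, and so are $u_{2,xxx}$ and $\mathcal Q$. Therefore
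\[
 J_1+\tfrac12\theta_1^2=f^\times-\tfrac12\eta_{1,xx}+O_2\big((t^{-3/4}+\fM t^{-1})\Omega_1\big)+O_2\big((t^{-5/4}+\fM t^{-3/2})\Gamma_2\big),
\]
where $f^\times=-\frac12q_2^2+\cP(0,\theta_2)$. From $L_2(q_2^2)=2q_2L_2q_2-2q_{2,x}^2$ and \eqref{eq:Lq},
\[
 f^\times=O_0(t^{-1/2}\Gamma_2+\fM t^{-1}\Omega_2),\qquad L_2f^\times=O_2\big((t^{-3/2}+\fM t^{-7/4})\Omega_2\big).
\]
Also $\xi_1-\frac12f^\times=\eta_1+O_2(t^{-3/2}\varpi)$. Lemma~\ref{lem:conv}(a)--(c),(e) and \eqref{eq:weights} now give
\[
 \eta_1=-\tfrac12\partial_x\cI(\eta_{1,xx})+O_2\big((1+\fM t^{-1/8})t^{-1/4}\Omega_1\big).
\]

It remains to bound $\partial_x^{k+1}\cI(\eta_{1,xx})$ for $k\le2$. Let $1\le\tau_0\le t/2$ and use \eqref{eq:slice}. On $[t_0,t/2]$ put all derivatives on the kernel. On $[t/2,t-\tau_0]$ put three on the kernel and $k$ on $\eta_1$. On $[t-\tau_0,t]$ put one on the kernel and use $\eta_1=O_4(t^{-1/2}\varpi)$. The three parts are bounded by $Et^{-1/4-k/2}\Omega_1$ times $C\fM t^{-1/2}$, $C\fM\tau_0^{-1/2}$ and $C\tau_0^{1/2}$, respectively.

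Choose $\tau_0$, and then $t_2\ge2\tau_0$, so large that the total coefficient of $\fM$ is at most $\frac12$ for $t\ge t_2$. For $t\le t_2$ use Proposition~\ref{prop:decay}. We obtain $\fM\le C+\frac12\fM$ uniformly in $T$, which proves the first claim.

Let $\chi_t$ be an even, compactly supported mollifier of width $t^{1/4}$. By Proposition~\ref{prop:decay}, both $\partial_x^3u_i-\chi_t*\partial_x^3u_i$ and $\partial_x^3(u_i-q_i)$ are $O_0(t^{-5/2}\varpi)$. Moreover,
\[
 \chi_t*\partial_x^3q_i=\chi_t*\partial_x^3\theta_i+(\partial_x\chi_t)*\eta_{i,xx}=O_0(t^{-3/2}\Omega_i).
\]
This gives the first part of \eqref{eq:third}. The second follows from $u_1=q_1+\frac12q_{2,x}-\frac14q_2^2+O_2(t^{-3/2}\varpi)$.
\end{proof}

\subsection{The critical sources}

Define
\[
 f_{11}=\cP(q_1,0)-\tfrac12\eta_1^2-\tfrac12\theta_{1,xx},\qquad f_{12}=\cP(0,q_2)-\tfrac12\eta_2^2 .
\]
By \eqref{eq:P}, the reflected counterpart of $f_{12}$ is $f_{21}=\cP(q_1,0)-q_1q_{1,x}-\frac12\eta_1^2$. Hence
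\begin{equation}\label{eq:samemass}
 \int_\R f_{21}\,dx=\int_\R f_{11}\,dx .
\end{equation}

\begin{lemma}\label{lem:source}
The function $f_1-f_{11}-f_{12}$ is negligible, and
\[
 f_{11}=O_1(t^{-1}\Gamma_1),\qquad f_{12}=O_1(t^{-1}\Gamma_2),\qquad L_2f_{12}=O_0(t^{-2}\Omega_2).
\]
There is a self-similar function $f^*=t^{-3/2}F(r_1/\sqrt t)=O_0(\rho_1^{-3})$ such that
\begin{equation}\label{eq:fstar}
 f_{11}-f^*=O_0(t^{-7/8}\rho_1^{-3/2}),\qquad\int_\R\phi_1f^*\,dx=\frac{\alpha_1}t .
\end{equation}
\end{lemma}

\begin{proof}
Since $\frac12\theta_i^2+\theta_i\xi_i=\frac12(q_i^2-\eta_i^2)-\frac{\lambda_i}4\theta_iu_j^2$, formula \eqref{eq:J} gives
\begin{align*}
 f_1-f_{11}-f_{12}={}&q_1q_2+[\cP(q_1,q_2)-\cP(q_1,0)-\cP(0,q_2)]+\tfrac14(\theta_2u_1^2-\theta_1u_2^2)\\
 &+\mathcal Q-\tfrac12\eta_{1,xx}-\tfrac14u_{2,xxx}.
\end{align*}
We have $q_i=O_2(\Omega_i)$. On $\{\lambda_ix\le0\}$ we also have $q_i=O_2(t^{-3/2})$ and $u_i=O_2(t^{-1})$. So the first line is $O_1(t^{-3/2}(\Omega_1+\Omega_2))$. The same holds for $\mathcal Q$: apply \eqref{eq:third} to one factor and Proposition~\ref{prop:decay} to the others. The last two terms are negligible by Lemma~\ref{lem:tails} and Proposition~\ref{prop:decay}. The bounds on $f_{11}$ and $f_{12}$ follow from $\Omega_i^2\le t^{-1/2}\Gamma_i$. The bound on $L_2f_{12}$ follows from the product rule and \eqref{eq:Lq}.

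To construct $f^*$ we identify the leading part of $\eta_1$. The function $Y=\phi_1\int_{-\infty}^x\xi_1$ solves
\[
 L_1Y=\phi_1(f_1-\theta_2\xi_2-\tfrac12\theta_2^2).
\]
By Lemma~\ref{lem:end} and the part already proved,
\begin{equation}\label{eq:If1}
 \cI(\phi_1f_1)=O_2(t^{-1/2}\log t).
\end{equation}
The responses to the initial value and to the negligible source $(\phi_1-1)\theta_2^2$ are tame. Lemma~\ref{lem:conv}(b) gives $\cI(\phi_1\theta_2\xi_2)=O_1(t^{-3/8})$. By \eqref{eq:split}, $\theta_2^2=n_2t^{-1/2}g_2+Q_x$ with $Q=O_2(\Lambda_2)$, and the same lemma gives $\partial_x\cI Q=O_1(t^{-1/2})$ on $\{x\ge0\}$. Finally $g_1(t-s)*g_2(s)=g(r_1+2s,t)$. On $\{x\ge0\}$ we conclude that
\[
 Y=-\frac{n_2}2\int_{t_0}^tg(r_1+2s,t)\frac{ds}{\sqrt s}+O_1(t^{-3/8})=-\frac{n_2}2t^{-1/4}X\Big(\frac{r_1}{\sqrt t}\Big)+O_1(t^{-3/8}).
\]
Since $\eta_1=\partial_x(Y/\phi_1)+O_0(t^{-1})$, it follows that
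\[
 \eta_1=\eta^*+O_0(t^{-7/8}),\qquad\eta^*=-\frac{n_2}2t^{-3/4}\Big(\frac X{\varphi_1}\Big)'\Big(\frac{r_1}{\sqrt t}\Big).
\]
Letting $t\to\infty$ with $r_1/\sqrt t$ fixed in Lemma~\ref{lem:tails} shows that $\eta^*=O_0(\rho_1^{-3/2})$. So the last estimate also holds on $\{x\le0\}$, where both functions are $O_0(t^{-3/2})$.

Take $f^*=\cP(\theta_1,0)-\frac12(\eta^*)^2-\frac12\theta_{1,xx}$. The first part of \eqref{eq:fstar} is now clear. Integration by parts gives
\[
 \int\phi_1\theta_1\theta_{1,x}=\frac14\int\phi_1\theta_1^3,\qquad\int\phi_1\theta_{1,xx}=\frac18\int\phi_1\theta_1^3 .
\]
The second part follows because $\kappa+\frac14+\frac\vartheta2-\frac1{16}=\varkappa$.
\end{proof}

\section{Duhamel formula and the endpoint estimate}\label{sec:duh}

\subsection{A preliminary bound}

\begin{lemma}\label{lem:crude}
We have $\cR_i=O_1(t^{-0.99})$.
\end{lemma}

\begin{proof}
Let $a=0.99$. Let $\fM$ be the least constant such that $\|\partial_x^k\cR_i\|_\infty\le\fM Et^{-a-k/2}$ for $t\le T$, $k\le1$ and $i=1,2$. Apply Lemma~\ref{lem:conv}(b) to $\phi_1\theta_2\cR_2=O_1(\fM t^{-a}\Gamma_2)$. By \eqref{eq:weights}, its response is $O_2(\fM t^{-a/2})$. With \eqref{eq:Z} and \eqref{eq:If1} this gives
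\[
 \cR_1=O_1\big(t^{-1}\log t+\fM t^{-(1+a)/2}\big).
\]
Since $(1+a)/2>a$, the term containing $\fM$ can be absorbed after a fixed time.
\end{proof}

The source which the $j$-th wave emits into the $i$-th family is $f_{ij}-\theta_j\cR_j$. Its normalized mass is
\[
 \beta_i(t)=t\int_\R(f_{ij}-\theta_j\cR_j)\,dx .
\]
We extend $\beta_i$ by zero for $t<t_0$. Put $S=f_{12}-\theta_2\cR_2=O_1(t^{-0.99}\Gamma_2)$. Then $|\beta_i|\lesssim Et^{0.01}$. The product $(\phi_1-1)S$ is negligible, since $\phi_1-1$ is exponentially small on $\{x\le0\}$. Thus \eqref{eq:Z} gives
\begin{equation}\label{eq:duh}
 Z_1=\cG Z_1(t_0)+\cI(\phi_1f_{11})+\cI S+\cI S_0,\qquad S_0\ \text{negligible}.
\end{equation}
By \eqref{eq:split}, $S=t^{-1}\beta_1g_2+Q_x$ with $Q=O_2(t^{-0.49}\Lambda_2)$. Lemma~\ref{lem:conv}(b) then gives
\begin{equation}\label{eq:IS}
 \cI S=\cI(t^{-1}\beta_1g_2)+O_2(t^{-0.74})=\int_{t_0}^t\beta_1(s)\,g(r_1+2s,t)\frac{ds}s+O_2(t^{-0.74}).
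\end{equation}

\subsection{The renewal equation}

Put $\epsilon_i=1-e^{-\mu_i}$, so that $\Theta_i=2\epsilon_i\mathsf g/\varphi_i$. Define
\begin{equation}\label{eq:k}
 k_i(y)=\int_\R\frac{\Theta_i'(r)}{\varphi_i(r)}\,\mathsf g(r+y)\,dr
 =\frac{\epsilon_i}2\,y\,e^{-y^2/4}\int_\R\frac{\mathsf g(r)^2}{\varphi_i(r)^2}\,e^{-ry/2}\,dr .
\end{equation}
The second form follows from $\mathsf g(r+y)=\mathsf g(r)e^{-ry/2-y^2/4}$ and an integration by parts. It shows that $|k_i(y)|\lesssim|\epsilon_i||y|e^{-y^2/8}$ and that $k_i$ has the sign of $\mu_i$ on $(0,\infty)$. With the substitution $s=\int_{-\infty}^r\mathsf g$ it also gives
\begin{equation}\label{eq:kmass}
 \int_0^\infty k_i(y)\frac{dy}y=\frac{\epsilon_i}2\int_0^1\frac{1-s}{(1-\epsilon_is)^2}\,ds=\frac12\Big(\frac{\mu_i}{\epsilon_i}-1\Big)=K_i .
\end{equation}

\begin{proposition}\label{prop:renewal}
For $t\ge t_1$,
\[
 \beta_j(t)=\int_0^\infty\beta_i(s)\,k_i\Big(\frac{2s}{\sqrt t}\Big)\frac{ds}s+(1+2K_i)\alpha_i+\int_\R k_i\Big(-\frac{\lambda_iy}{\sqrt t}\Big)Z_i(y,t_0)\,dy+O_0(t^{-1/32}).
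\]
\end{proposition}

\begin{proof}
Let $i=1$ and $\ell_t(Z)=t\int\theta_{1,x}\phi_1^{-1}Z\,dx$. By \eqref{eq:Z}, \eqref{eq:samemass} and \eqref{eq:fstar},
\begin{equation}\label{eq:b2}
 \beta_2(t)=t\int_\R f^*dx+\ell_t(Z_1(t))+O_0(t^{-1/8}).
\end{equation}
We apply $\ell_t$ to each term of \eqref{eq:duh}. A unit point source placed at $r_1=y$ at time $s$ contributes
\begin{equation}\label{eq:ellg}
 \ell_t\big(g(r_1-y,t-s)\big)=\big[g(\cdot,1-s/t)*(\Theta_1'/\varphi_1)\big](y/\sqrt t).
\end{equation}
This is a bounded Lipschitz function of $(y/\sqrt t,s/t)$. At $s=0$ it equals $k_1(-y/\sqrt t)$. So the initial value contributes the stated integral, up to $O_0(t^{-1/2})$. Since $|\ell_t(Z)|\lesssim\sqrt t\,\|Z\|_\infty$, formula \eqref{eq:IS} shows that $\cI S$ contributes the integral containing $\beta_1$, up to $O_0(t^{-0.24})$. The part $s>t$ of that integral is exponentially small.

Because $k_1(0)=0$, the quantity \eqref{eq:ellg} is bounded by $C\min\{1,(|y|+\sqrt s)/\sqrt t\}$. Hence
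\[
 |\ell_t(\cI f)|\lesssim t^{-1/32}\int_{t_0}^\infty\!\!\int_\R|f|\,\rho_1^{1/16}\,dx\,ds .
\]
The double integral is $\lesssim E$ for $f=S_0$ and for $f=\phi_1(f_{11}-f^*)$.

It remains to treat $\phi_1f^*$. For $0<s<t$ let $W(\cdot,t;s)=\phi_1(t)^{-1}\,g_1(t-s)*(\phi_1f^*)(s)$. It solves $L_1W+\theta_1W_x=0$ and equals $f^*(s)$ at $t=s$. By scaling, $\int W\,dx=s^{-1}\mathcal M(t/s)$ for some function $\mathcal M$. Its limits are
\[
 \mathcal M(1)=t\int f^*(x,t)\,dx,\qquad\mathcal M(\infty)=\alpha_1\int\zeta_1\,dx=(1+2K_1)\alpha_1,
\]
the second because $\phi_1W-s^{-1}\alpha_1g_1\to0$ in $L^1$ as $t\to\infty$. The equation for $W$ gives
\[
 \ell_t(\phi_1W)=t\frac d{dt}\int W\,dx=ts^{-2}\mathcal M'(t/s).
\]
The integral of this over $0<s<t$ is $\mathcal M(\infty)-\mathcal M(1)$. By the bound on \eqref{eq:ellg}, the part $s<t_0$ is $O_0(t^{-1/2})$. The term $\mathcal M(1)$ cancels the first term of \eqref{eq:b2}.
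\end{proof}

\subsection{Solution of the renewal equation}

Put $\tau=\log t$ and $\bar\beta_i(\tau)=\beta_i(e^\tau)$. By \eqref{eq:k} and \eqref{eq:kmass}, $y\mapsto k_i(2e^y)/K_i$ is a probability density; at $\mu_i=0$ we take its limit. This density and each of its derivatives are $\lesssim e^{-|y|}$. Let $\mathsf Y_1,\mathsf Y_2$ be independent random variables with these densities. Let $\mathbf 1_+$ be the indicator of $(0,\infty)$, and set
\[
 \mathsf d_i(\tau)=\int k_i(-\lambda_iye^{-\tau/2})Z_i(y,t_0)\,dy,\qquad|\mathsf d_i(\tau)|\lesssim\int e^{-|\tau-2\log|y||/2}|Z_i(y,t_0)|\,dy .
\]
Proposition~\ref{prop:renewal} says that
\[
 \big|\bar\beta_j(\tau)-K_i\,\Ex\bar\beta_i(\tfrac\tau2+\mathsf Y_i)-(1+2K_i)\alpha_i\mathbf 1_+(\tau)-\mathsf d_i(\tau)\big|\lesssim Ee^{-|\tau|/32}.
\]
This also holds for $\tau\le\log t_1$, where each term separately obeys the bound. Substituting one equation into the other gives, on all of $\R$,
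\begin{equation}\label{eq:two-step}
 \bar\beta_i=K\cT\bar\beta_i+H_i\mathbf 1_++\varepsilon_i,\qquad\cT f(\tau)=\Ex f(\tfrac\tau4+\mathsf Y),\qquad\mathsf Y=\mathsf Y_i+\tfrac12\mathsf Y_j .
\end{equation}
Here
\begin{gather}
 H_i=(1+2K_j)\alpha_j+K_j(1+2K_i)\alpha_i=A_i-2(1-K)\alpha_i,\label{eq:H}\\
 \big|\varepsilon_i(\tau)-\mathsf d_j(\tau)-K_j\,\Ex\mathsf d_i(\tfrac\tau2+\mathsf Y_j)\big|\lesssim Ee^{-|\tau|/64}.\label{eq:eps}
\end{gather}
In particular $|\varepsilon_i|\lesssim\mathfrak e$, where
\[
 \mathfrak e(\tau)=Ee^{-|\tau|/64}+\sum_{l\in\{2,4\}}\int e^{-|\tau-l\log|y||/64}\big(|Z_1|+|Z_2|\big)(y,t_0)\,dy .
\]
This majorant satisfies $\mathfrak e(\tau+y)\le e^{|y|/64}\mathfrak e(\tau)$. Its integral, and its sum over any $1$-separated set, are $\lesssim E$.

Define the modal coefficient by
\begin{equation}\label{eq:a}
 a_i(t)=\alpha_i\log t+\int_0^{\sqrt t}\beta_i(s)\frac{ds}s .
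\end{equation}

\begin{lemma}\label{lem:beta}
We have $|\beta_i(t)|+t|a_i'(t)|\lesssim EB(t)$, and \eqref{eq:a-asym} holds.
\end{lemma}

\begin{proof}
Take independent copies $\mathsf Y^{(l)}$ of $\mathsf Y$ and put $\mathsf S_n=\sum_{0\le l<n}4^{-l}\mathsf Y^{(l)}$. Then $\cT^nf(\tau)=\Ex f(4^{-n}\tau+\mathsf S_n)$. By convexity, $\Ex e^{|\mathsf S_n|/4}\le\Ex e^{|\mathsf Y|/3}\lesssim1$.

Let $\tau\ge1$ and $N=\lfloor\log_4\tau\rfloor$. This differs from $N(t)$ of Section~\ref{sec:main} by a bounded amount, which changes $B$ by a bounded factor. Iterating \eqref{eq:two-step} gives
\[
 \bar\beta_i=\sum_{n<N}K^n\cT^n(H_i\mathbf 1_++\varepsilon_i)+K^N\cT^N\bar\beta_i .
\]
The exponential moment gives $|\cT^n\varepsilon_i(\tau)|+|H_i||\cT^n\mathbf 1_+(\tau)-1|\lesssim\mathfrak e(4^{-n}\tau)$. Since $1\le4^{-N}\tau<4$ and $|\beta_i(t)|\lesssim Et^{0.01}$, we also have $|\cT^N\bar\beta_i(\tau)|\lesssim E\lesssim\mathfrak e(4^{-N}\tau)$. Therefore
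\begin{equation}\label{eq:beta-sum}
 \Big|\bar\beta_i(\tau)-H_i\sum_{n<N}K^n\Big|\lesssim\sum_{n\le N}|K|^n\,\mathfrak e(4^{-n}\tau).
\end{equation}
The points $4^{-n}\tau$, $n\le N$, are $1$-separated, and $|K|^n\lesssim B$. This proves the bounds on $\beta_i$ and $a_i'$.

Now integrate \eqref{eq:beta-sum} up to $\frac12\log t$. The right side contributes at most $CE\sum_{n\le N}|4K|^n$. If $K\ne1$, the sum on the left is $(1-K^N)/(1-K)$, and the integral of $|K|^N$ is $\lesssim\sum_{n\le N}|4K|^n$. If $K=1$, the sum is $\log_4\tau+O(1)$. In both cases \eqref{eq:a} and \eqref{eq:H} give \eqref{eq:a-asym}.
\end{proof}

\subsection{The pointwise bound}

\begin{proposition}\label{prop:point}
We have $R_1=a_1\zeta_{1,x}+\frac12a_2(\partial_t-\partial_x)\zeta_2+O_0(B\Phi_1)$.
\end{proposition}

\begin{proof}
Since $B$ is nondecreasing, it can be taken out of every Duhamel integral. We call $Z$ \emph{$B$-tame} if $Z/B$ is tame. By \eqref{eq:duh}, \eqref{eq:fstar} and Lemma~\ref{lem:end}(a),(b),
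\begin{equation}\label{eq:Z-tame}
 Z_1-\alpha_1(\log t)\,g_1-\cI S\quad\text{is tame}.
\end{equation}
The first part of Lemma~\ref{lem:end}(c), together with \eqref{eq:IS} and Lemma~\ref{lem:beta}, then gives $Z_1-a_1g_1=O_2(Bt^{-1/2})$. Hence
\[
 \cR_i^\flat:=\cR_i-a_i\zeta_{i,x}=O_1(Bt^{-1}),\qquad i=1,2 .
\]

Put $\Pi=\frac12\theta_2\zeta_2$. Since $\theta_2$ is a multiple of $\zeta_2$, we have $\theta_2\zeta_{2,x}=\Pi_x$. Thus
\[
 S=S^\flat-a_2\Pi_x,\qquad S^\flat=f_{12}-\theta_2\cR_2^\flat=O_1(Bt^{-1}\Gamma_2),\qquad\int S^\flat dx=\frac{\beta_1}t .
\]
By \eqref{eq:cR} and the equation for $\zeta_2$,
\[
 L_2\cR_2^\flat=\partial_x(f_2-\theta_1\cR_1-\theta_2\cR_2^\flat)-a_2'\zeta_{2,x}.
\]
The term containing $\theta_1$ becomes exponentially small after multiplication by $\theta_2$. The others are $O_0(Bt^{-2})$. With Lemma~\ref{lem:source} and the product rule, we get $L_2S^\flat=O_0(Bt^{-2}\Omega_2)$. By Lemma~\ref{lem:end}(c), the function $\cI S^\flat-g_1\int_0^{\sqrt t}\beta_1\,ds/s$ is $B$-tame.

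For the other part of $S$, the identity $L_1(a_2\Pi)=2a_2\Pi_x+a_2'\Pi+a_2L_2\Pi$ gives
\[
 -2\cI(a_2\Pi_x)=-a_2\Pi+\cG\big((a_2\Pi)(t_0)\big)+\cI(a_2'\Pi)+\cI(a_2L_2\Pi).
\]
The source $a_2'\Pi=O_1(Bt^{-3/2}\Gamma_2)$ is $B$ times a negligible function. The source $f=a_2L_2\Pi$ satisfies $f=O_1(Bt^{-5/4}\Gamma_2)$ and $L_2f=O_0(Bt^{-2}\Gamma_2)$, and the time integral of its mass is $\lesssim EB$. By Lemma~\ref{lem:end}(a),(c), the last three terms are $B$-tame. With \eqref{eq:Z-tame} we conclude that
\[
 Z_1-a_1g_1+\tfrac12a_2\Pi\quad\text{is $B$-tame}.
\]

Divide by $\phi_1$ and differentiate. We use that $(\phi_1^{-1}-1)\Pi$ is exponentially small, that $\rho_1^{-3}\lesssim(\rho_1\rho_2)^{-1}$, and that $a_2\Pi_{xx}=O_0(B\rho_2^{-2})$. The result is
\[
 \cR_1=a_1\zeta_{1,x}-\tfrac12a_2\theta_2\zeta_{2,x}+O_0(B\Phi_1),\qquad\cR_{1,x}=a_1\zeta_{1,xx}+O_0(B\Phi_2).
\]
Insert the first estimate and the reflection of the second in \eqref{eq:recover}. Lemma~\ref{lem:tails} gives $u_{1,xx}=O_0(t^{-1}\Omega_1+t^{-2}\varpi)=O_0(\rho_1^{-2})$. Finally, $\zeta_{2,xx}-\theta_2\zeta_{2,x}=(\partial_t-\partial_x)\zeta_2$.
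\end{proof}

\section{Energy estimates and completion of the proofs}\label{sec:energy}

\subsection{The differential energy inequalities}

The energy density $\mathsf e=\frac14h^2+\frac12\int_0^zP$ is comparable to $|U|^2$, and $|\mathsf e-\frac12|U|^2|\lesssim|U|^3$. From \eqref{eq:zh} and its consequence $(h-2bz_x)_t=P(z)_x$ we obtain
\begin{gather}
 \mathsf e_t=\partial_x\big(\tfrac12hP+bhh_x\big)-bh_x^2,\label{eq:en}\\
 \frac d{dt}\int_\R\Big[\tfrac14(h-2bz_x)^2+\tfrac12\int_0^zP\Big]dx=-\int_\R bP'z_x^2\,dx.\label{eq:BD}
\end{gather}

Let $\mathsf w(x)>0$ be a bounded weight with $|\mathsf w'|\le\mathsf w/T$, where $t_0\le T\le\infty$. Let $\|\cdot\|$ be the norm of $L^2(\mathsf w\,dx)$, and write $f^{(k)}=\partial_x^kf$. For $1\le k\le6$ define $\mathcal C_k$ by
\[
 h_t^{(k-1)}=P'z^{(k)}+2bh^{(k+1)}+\mathcal C_k,
\]
and put
\[
 \mathcal E_k=\frac12\int\mathsf w\big[(h^{(k)})^2+P'(z)(z^{(k)})^2\big],\qquad
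 \mathcal K_k=\int\mathsf w\big[b(z)(z^{(k)})^2-h^{(k-1)}z^{(k)}\big].
\]
Differentiate in time, use $z^{(k)}_t=h^{(k+1)}$, and integrate by parts once. For some $c_0>0$ this gives
\begin{align}
 \mathcal E_k'+c_0\|h^{(k+1)}\|^2&\lesssim\|h_x\|_\infty\|z^{(k)}\|^2+T^{-1}\|U^{(k)}\|^2+\|\mathcal C_k\|^2,\label{eq:E1}\\
 \mathcal K_k'+c_0\|z^{(k)}\|^2&\lesssim\|h^{(k)}\|^2+\|h_x\|_\infty^2\|z^{(k)}\|^2+T^{-2}\|h^{(k-1)}\|^2+\|\mathcal C_k\|^2.\label{eq:E2}
\end{align}
For $\mathcal E_0=\int\mathsf w\mathsf e$, identity \eqref{eq:en} gives
\begin{equation}\label{eq:E0}
 \mathcal E_0'+c_0\|h_x\|^2\lesssim T^{-1}\mathcal E_0 .
\end{equation}
Each term of $\mathcal C_k$ is a function of $z$ times a product of at least two factors $U^{(l)}$ with $1\le l\le k$. The total number of derivatives in the product is $k$ or $k+1$. Until Subsection~\ref{ss:weighted} we take $\mathsf w=1$ and $T=\infty$. The Moser inequalities then give
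\begin{equation}\label{eq:moser}
 \|\mathcal C_k\|\lesssim\|U\|_{W^{1,\infty}}\|U^{(k)}\| .
\end{equation}

\begin{lemma}\label{lem:H2}
Let $D(t)=\|U_x(t)\|_{H^1}^2$. Then $\sup_t\|U\|_{H^2}^2+\int_{t_0}^\infty D\,dt\lesssim E^2$. For every $\delta>0$,
\begin{equation}\label{eq:small}
 \|U(t)\|_{W^{1,\infty}}^2\le\delta+C_\delta D(t).
\end{equation}
\end{lemma}

\begin{proof}
Only the $H^2$ norm of the data is used. Identities \eqref{eq:en} and \eqref{eq:BD} bound $\|U\|^2+\|z_x\|^2+\int\|U_x\|^2dt$. For $k=1$, the right side of \eqref{eq:E1} is then at most
\[
 C\|h_x\|_\infty^2+C\|z_x\|^2\le\delta\|h_{xx}\|^2+C_\delta\|U_x\|^2 .
\]
This bounds $\|h_x\|^2+\int\|h_{xx}\|^2dt$. Next, $\|z_x\|_\infty^2\le\|z_x\|\|z_{xx}\|$ gives
\[
 \|\mathcal C_2\|^2+\|h_x\|_\infty\|z_{xx}\|^2\le\delta\|z_{xx}\|^2+C_\delta\big(\|z_x\|^2+\|h_x\|_{H^1}^2\big)\big(1+\|z_{xx}\|^2\big).
\]
Add \eqref{eq:E1} and \eqref{eq:E2} for $k=2$ and apply Gronwall's inequality. This proves the first claim. Then $\|U\|_{W^{1,\infty}}^4\lesssim D$, which gives \eqref{eq:small}.
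\end{proof}

\subsection{Decay of the energy}

\begin{proposition}\label{prop:L2}
We have $\|U(t)\|_2\lesssim Et^{-1/4}$.
\end{proposition}

\begin{proof}
Put
\[
 \mathcal H=\int_{-\infty}^x\mathsf e,\qquad\Delta=\int_{-\infty}^xbh_x^2,\qquad\varrho=|U|^2+|U_x| .
\]
Since $hz=u_2^2-u_1^2$, identity \eqref{eq:en} gives
\begin{equation}\label{eq:Hflux}
 |(\partial_t+\partial_x)\mathcal H-u_2^2+\Delta|\lesssim|U|\varrho .
\end{equation}
Inequality \eqref{eq:E0} with exponential weights shows that $\langle x\rangle^2\|U\|_{L^2(x,x+1)}$ is bounded on bounded time intervals. So $V=\int_{-\infty}^xw_1+\frac12\mathcal H$ is well defined. By \eqref{eq:w} and \eqref{eq:Hflux}, the term $u_2^2$ cancels in its equation:
\[
 L_1V=-\tfrac12u_1^2+u_1u_2-\tfrac12\Delta+\partial_x\varrho_1+\varrho_0,\qquad|V_x-u_1|+|\varrho_1|\lesssim\varrho,\quad|\varrho_0|\lesssim|U|\varrho .
\]
Here $\varrho_1=-\frac12(\cN+u_{1,x}+\mathsf e)$.

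Fix $T_*\ge2t_0$. Let $\bar V$ solve
\[
 L_1\bar V=-\tfrac12g(T_*)*\Delta,\qquad\bar V(t_0)=g(T_*)*V(t_0).
\]
Put $Y=V-\bar V$, $\bar u=\bar V_x$ and $\tilde\Delta=\Delta-g(T_*)*\Delta$. Since $\|V_x(t_0)\|_1+\int\|\Delta_x\|_1\,dt\lesssim E$, we have
\begin{gather*}
 \|\bar u\|_2^2\lesssim E^2T_*^{-1/2},\qquad\|\bar u\|_\infty^2\lesssim T_*^{-1},\qquad
 \|\tilde\Delta\|_1\lesssim D\sqrt{T_*},\qquad\|\tilde\Delta\|_\infty\lesssim D,\\
 \|Y(t_0)\|_\infty\lesssim E,\qquad\|Y(t_0)\|_1\lesssim E\sqrt{T_*}.
\end{gather*}
Consider
\[
 \mathcal F_1=\int_\R G\,(\cosh Y-1)\,dx,\qquad G=e^{-3\mathcal H}\in[c_*,1],
\]
where $c_*>0$ by Lemma~\ref{lem:H2}. Then $\mathcal F_1(t_0)\lesssim E^2\sqrt{T_*}$, and
\begin{align*}
 \mathcal F_1'=\int G\Big\{&-3(\cosh Y-1)(\partial_t+\partial_x)\mathcal H-(Y_x\cosh Y-3\mathsf e\sinh Y)(Y_x+\varrho_1)\\
 &+\big(-\tfrac12u_1^2+u_1u_2-\tfrac12\tilde\Delta+\varrho_0\big)\sinh Y\Big\}dx .
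\end{align*}
We insert \eqref{eq:Hflux} and $|Y_x-u_1|\lesssim\varrho+|\bar u|$. Since $\sinh^2Y\le2\cosh Y(\cosh Y-1)$, we have
\[
 |u_1u_2\sinh Y|\le\tfrac14u_1^2\cosh Y+2(\cosh Y-1)u_2^2 .
\]
So the expression in braces is at most
\begin{align*}
 &-\tfrac14u_1^2\cosh Y-(\cosh Y-1)u_2^2+CD(\cosh Y-1)\\
 &\qquad+C\cosh Y\big[(\varrho+|\bar u|)(|U|+\varrho+|\bar u|)+|\tilde\Delta|\big].
\end{align*}
By Young's inequality and \eqref{eq:small}, the second line is at most $(\delta|U|^2+C_\delta f)\cosh Y$, where $f=D|U|^2+|U_x|^2+\bar u^2+|\tilde\Delta|$. Also $\int Gf\cosh Y\le\|f\|_1+\|f\|_\infty\mathcal F_1$. For $\delta\le\frac18$ we obtain
\[
 \mathcal F_1'+\frac{c_*}8\|u_1\|^2\le\delta\|u_2\|^2+C_\delta(D+T_*^{-1})\mathcal F_1+C_\delta\big(D\sqrt{T_*}+E^2T_*^{-1/2}\big).
\]
Add the reflected inequality, take $\delta=c_*/16$, and apply Gronwall's inequality on $[t_0,T_*]$. This gives $\int_{t_0}^{T_*}\|U\|^2dt\lesssim E^2\sqrt{T_*}$. Since $\int\mathsf e\,dx$ is nonincreasing, $\|U(T_*)\|^2\lesssim E^2T_*^{-1/2}$.
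\end{proof}

\subsection{Proof of Proposition~\ref{prop:decay}}\label{ss:weighted}

We first show that
\begin{equation}\label{eq:Linf}
 \|U^{(l)}(t)\|_\infty\lesssim Et^{-(l+1)/2},\qquad0\le l\le3 .
\end{equation}
Keep $\mathsf w=1$. For a small fixed $\delta_0>0$, the functional $\mathcal E=\mathcal E_4+\delta_0\mathcal K_5$ is comparable to $\|U^{(4)}\|^2+\|z^{(5)}\|^2$. By \eqref{eq:E1}, \eqref{eq:E2}, \eqref{eq:moser} and \eqref{eq:small}, there is $c_0'>0$ with
\[
 \mathcal E'+c_0'\|U^{(5)}\|^2\lesssim\big(\|U\|_\infty^2+\|U_x\|_\infty\big)\|U^{(4)}\|^2+D\mathcal E .
\]
The Gagliardo--Nirenberg and Young inequalities give
\[
 \big(\|U\|_\infty^2+\|U_x\|_\infty+t^{-1}\big)\|U^{(4)}\|^2\le\delta\|U^{(5)}\|^2+C_\delta\big(\|U\|^{22}+t^{-5}\|U\|^2\big).
\]
Also $t^{-1}\|z^{(5)}\|^2\le\delta\|z^{(5)}\|^2+C_\delta t^{-2}\mathcal E$. By Proposition~\ref{prop:L2},
\[
 (t^6\mathcal E)'\lesssim(D+t^{-2})\,t^6\mathcal E+E^2t^{1/2}.
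\]
Hence $\|U^{(4)}\|\lesssim Et^{-9/4}$, and interpolation gives \eqref{eq:Linf}.

Now fix $x_0\in\R$ and $T\ge t_0$. Take $\mathsf w=e^{-|x-x_0|/T}$ and put $\epsilon_*=E\varpi(x_0,T)$. The definition of $E$ gives $\|U^{(k)}(t_0)\|\lesssim\epsilon_*$ for $k\le6$. We claim that
\begin{equation}\label{eq:w0}
 \mathcal E_0(t)\lesssim\epsilon_*^2t^{-1/2}\qquad\text{for }t\le T .
\end{equation}
Let $\lambda$ be a large constant. For $|x_0|\le4\lambda T$ the claim follows from Proposition~\ref{prop:L2}. Otherwise put $\tilde{\mathsf w}=\min\{1,e^{|x|-\lambda t-|x_0|/4}\}$. Then $\tilde{\mathsf w}_t=-\lambda|\tilde{\mathsf w}_x|$ and $|\tilde{\mathsf w}_x|\le\tilde{\mathsf w}$. If $\lambda$ is large enough, \eqref{eq:en} gives $\frac d{dt}\int\mathsf w\tilde{\mathsf w}\mathsf e\lesssim T^{-1}\int\mathsf w\tilde{\mathsf w}\mathsf e$. The initial value of this integral is $\lesssim E^2Tx_0^{-4}\lesssim\epsilon_*^2T^{-1/2}$. On the set where $\tilde{\mathsf w}<1$ we have $\mathsf w\le e^{-|x_0|/(2T)}$, and we use Proposition~\ref{prop:L2}. This proves \eqref{eq:w0}.

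We prove by induction on $k\le6$ that
\begin{equation}\label{eq:ind}
 \sup_{t\le T}t^{k+1}\|U^{(k)}\|^2+\int_{t_0}^T\big(t^k\|U^{(k)}\|^2+t^{k+1}\|h^{(k+1)}\|^2\big)dt\lesssim\epsilon_*^2\sqrt T .
\end{equation}
For $k=0$, multiply \eqref{eq:E0} by $t$ and use \eqref{eq:w0}. Let $k\ge1$. In each term of $\mathcal C_k$, all factors except the highest carry at most three derivatives. So \eqref{eq:Linf} gives
\[
 \|\mathcal C_k\|^2\lesssim\sum_{l\le k}t^{l-k-1}\|U^{(l)}\|^2 .
\]
Multiply \eqref{eq:E2} by $t^k$ and use $t^{k-1}\le\delta t^k+C_\delta t^{k-2}$. We get
\[
 (t^k\mathcal K_k)'+\tfrac{c_0}2t^k\|z^{(k)}\|^2\lesssim t^{k-2}\|z^{(k)}\|^2+t^k\|h^{(k)}\|^2+\sum_{l<k}t^l\|U^{(l)}\|^2 .
\]
We have $\|z^{(k)}\|^2\lesssim\mathcal K_k+C\|h^{(k-1)}\|^2$. The induction hypothesis and Gronwall's inequality therefore give $\int_{t_0}^Tt^k\|U^{(k)}\|^2dt\lesssim\epsilon_*^2\sqrt T$. Multiplying \eqref{eq:E1} by $t^{k+1}$ and integrating gives the rest of \eqref{eq:ind}.

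At $t=T$, estimate \eqref{eq:ind} is the local $L^2$ bound of Proposition~\ref{prop:decay}. The Sobolev inequality on $(x_0-T,x_0+T)$ gives the pointwise bound.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

In the original variables, Proposition~\ref{prop:point} and its reflection become \eqref{eq:main}. Lemma~\ref{lem:beta} gives the statements about $a_i$. Estimate \eqref{eq:main2} follows from
\[
 |\zeta_{i,x}|\lesssim\rho_i^{-2},\qquad|(\partial_t+\lambda_j\partial_x)\zeta_j|\lesssim\rho_j^{-3}\lesssim(\rho_1\rho_2)^{-1}.
\]
If $\rho_i\le\rho_j$, then $\rho_1\rho_2\ge\rho_i^2$. Otherwise $\rho_1\rho_2\gtrsim r_j^2+(1+t)^{3/2}$. So $\Phi_i$ is bounded by a multiple of the weight in \eqref{eq:conj}.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

In the original variables, \eqref{eq:main} gives
\begin{equation}\label{eq:norm}
 (1+t)\|R_i(t)\|_\infty=c_i|a_i(t)|+O(B(t)).
\end{equation}
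With \eqref{eq:a-asym} this proves the limits in (a) and (b).

The linear map \eqref{eq:A} has determinant $3(1-K)$, which gives the equivalence in (a). For small masses,
\[
 \alpha_i=\frac{2\varkappa}{\sqrt3\,\pi}\mu_i^3+O(\mu_1^4+\mu_2^4).
\]
This settles the case $\varkappa\ne0$. If $\varkappa=0$, then $\alpha_i<0$ whenever $\mu_j\ne0$, because $X/\varphi_i$ is not constant.

The number $K_i$ exceeds $-\frac12$ and has the sign of $\mu_i$. So $K=1$ forces $\mu_1,\mu_2>0$. For $p=av^{-\gamma}$ one computes $\varkappa=\frac{1-7\gamma}{48(\gamma+1)}<0$. Hence $\alpha_i<0$ and $A_i<0$ for $i=1,2$. This proves (b).

For (c) we work in the normalized variables. The idea is to excite a growing solution of \eqref{eq:two-step} by a distant bump in the data. Take $U^*\in C_c^\infty$ with the prescribed masses. Fix $\delta$ so small that $\delta U^*(\delta x)$, which has the same masses, satisfies the smallness condition of Lemma~\ref{lem:exist}(a) strictly. Let $0\le\chi\in C_c^\infty(-2,-1)$ be nonzero, and add $L^{-2}\chi'(x/L)$ to the first component. For large $L$ the solutions are confined and $E$ is bounded independently of $L$. All estimates above are therefore uniform in $L$.

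The perturbation adds $L^{-1}\chi(x/L)$ to $Z_1(t_0)$ and leaves $Z_2(t_0)$ unchanged, in both cases up to $O(L^{-1})$ in $L^1$. Put $\tau_L=2\log L$ and $\tilde\beta=\bar\beta_2-\frac{H_2}{1-K}\mathbf 1_+$. By \eqref{eq:two-step} and \eqref{eq:eps},
\begin{equation}\label{eq:bump}
 \tilde\beta=K\cT\tilde\beta+\varepsilon,\qquad|\varepsilon(\tau)-\mathsf d(\tau-\tau_L)|\lesssim e^{-|\tau|/64}+L^{-1},
\end{equation}
where $\mathsf d(\tau)=\int\chi(y)k_1(-ye^{-\tau/2})\,dy$. By \eqref{eq:k}, $\mathsf d$ has a strict sign and $|\mathsf d(\tau)|\lesssim e^{-|\tau|/2}$.

Iteration of \eqref{eq:bump} gives
\[
 K^{-n}\tilde\beta(4^n\tau)=\Ex\tilde\beta(\tau+\mathsf S_n)+\sum_{l=1}^nK^{-l}\,\Ex\varepsilon(4^l\tau+\mathsf S_{n-l}).
\]
The sums $\mathsf S_n$ converge to a random variable $\mathsf S$. For $n\ge1$ they contain a copy of $\mathsf Y_2$ as an independent summand. Their densities therefore converge, and these densities and each of their derivatives are $\lesssim e^{-|y|/4}$. Write $f^\sharp(\tau)=\Ex f(\tau+\mathsf S)$. The function $\tilde\beta$ grows at most polynomially, $\varepsilon$ is bounded, and $|K|>1$. Hence, boundedly on compact sets,
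\[
 K^{-n}\tilde\beta(4^n\tau)\longrightarrow\mathfrak p(\tau):=\tilde\beta^\sharp(\tau)+\sum_{l\ge1}K^{-l}\varepsilon^\sharp(4^l\tau).
\]
The limit is continuous and satisfies $\mathfrak p(4\tau)=K\mathfrak p(\tau)$.

We claim that $\mathfrak p\not\equiv0$ on $(0,\infty)$ if $L$ is large. With $N=\lfloor\log_4\tau_L\rfloor$, the scaling relation gives
\[
 \mathfrak p(\tau)=K^N\tilde\beta^\sharp(4^{-N}\tau)+\sum_{l>-N}K^{-l}\varepsilon^\sharp(4^l\tau).
\]
Choose $m$ with $4^m>|K|$. Apply the $m$-th difference $\nabla^m$ with unit step at $\tau=\tau_L+y$, for fixed $y$. The first term contributes $O((|K|4^{-m})^N)$. A term with $l<0$ contributes $O((|K|4^{-m})^{|l|})$, and a term with $l>0$ contributes $O(|K|^{-l})$. By \eqref{eq:bump}, each fixed term with $l\ne0$ tends to zero as $L\to\infty$. Dominated convergence gives
\[
 \nabla^m\mathfrak p(\tau_L+y)\longrightarrow\nabla^m\mathsf d^\sharp(y).
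\]
The function $\mathsf d^\sharp$ never vanishes and tends to zero at infinity. So its restriction to $\mathbb Z$ is not a polynomial, and the limit is nonzero for some $y$. This proves the claim.

Fix such an $L$, and choose $0<\tau_1<\tau_2$ with $\int_{\tau_1}^{\tau_2}\mathfrak p\ne0$. By \eqref{eq:a},
\[
 a_2\big(e^{2\cdot4^n\tau_2}\big)-a_2\big(e^{2\cdot4^n\tau_1}\big)=(4K)^n\Big(\int_{\tau_1}^{\tau_2}\mathfrak p\,d\tau+o(1)\Big)+O(4^n).
\]
Hence $\limsup|a_2(t)|(\log t)^{-1-\log_4|K|}>0$. Since $B=O((\log t)^{\log_4|K|})$, formula \eqref{eq:norm} proves (c).\qed

\appendix
\section{The convolution estimates}\label{app}

\subsection{Time slices}

Let $\omega$ be an envelope, $t\ge t_1$ and $t_0\le s<t$. Put $R=r_1$ if $i=1$, and $R=r_1+2s$ if $i=2$. Then
\begin{equation}\label{eq:slice}
 \begin{aligned}
 |\partial_x^kg_1(t-s)|*\omega_i(s)&\lesssim(t-s)^{-k/2}\Big[t^{-1/2}e^{-R^2/(64t)}+\mathbf 1_{\{|R|\ge\sqrt t\}}\,\omega(R,s)\Big]\\
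 &\lesssim(t-s)^{-k/2}\,\omega(R,t).
 \end{aligned}
\end{equation}
For $|R|\le\sqrt t$ this is Young's inequality, because $\max\{s,t-s\}\ge t/2$. For $|R|\ge\sqrt t$, split the integral at distance $|R|/2$ from the center of the source. On the inner part use the mass of $\omega$, and on the outer part use the mass of the kernel. If $\omega=\Omega$, the bracket is also bounded by
\begin{equation}\label{eq:slice2}
 C\,(1+s^{3/4}t^{-1/2})\,\Lambda(R,t).
\end{equation}

A source on the opposite cone is crossed transversally, which gives
\begin{equation}\label{eq:cross}
 \int_{t_0}^t(t-s)^{-k/2}\,\Omega(r_1+2s,t)\,ds\lesssim\hr_2^{-k/2}\varpi,\qquad k=0,1 .
\end{equation}
For $|x|\ge4t$ this follows from $\Omega(r_1+2s,t)\lesssim t^{3/4}x^{-2}$. For $|x|\le4t$ write $r_1+2s=r_2-2(t-s)$. Where $t-s\le\rho_2/4$, the envelope is $\lesssim\rho_2^{-1}$. On the rest of the interval use its bounded integral.

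We split time integrals at $t/2$ and at
\[
 \sigma=\min\big\{\max\{\sqrt t,|r_1|/4\},\,t/2\big\}.
\]
Then $\max\{2t_0,\sqrt t\}\le\sigma\le\hr_1\lesssim\sigma$, and $\omega(r_1+2s,t)\lesssim\omega_1$ for $s\le\sigma$. In every formula we differentiate in $x$ first and then insert this value of $\sigma$. Duhamel's formula and $L_1f=L_2f+2f_x$ give
\begin{equation}\label{eq:material}
 2\int_\sigma^t\partial_xg_1(t-s)*f(s)\,ds=f(t)-g_1(t-\sigma)*f(\sigma)-\int_\sigma^tg_1(t-s)*L_2f(s)\,ds .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:conv}}

In (a), (b) and (d), put all derivatives on the kernel for $s\le t/2$. For $s\ge t/2$ keep one derivative on the kernel, if there is one, and put the others on $f$.

Part (a) then follows from \eqref{eq:slice}. In (b), the interval $s\le\sigma$ gives the first term. For $s\ge\sigma$ use $s^{-a}\lesssim\hr_1^{-a}$ and \eqref{eq:cross}.

For (c), treat $s\le\sigma$ as in (b) and apply \eqref{eq:material}. The boundary term at $\sigma$ is $O_n(\sigma^{-a}\omega_1)$, and $\sigma^{-a}\le t^{-1/2}\sigma^{1-a}\lesssim t^{-1/2}\Sigma_a(\sigma)$. In the last integral put all derivatives on the kernel for $s\le t/2$, and on $L_2f$ for $s\ge t/2$. Then apply \eqref{eq:cross} with $k=0$.

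For (d), the argument used for \eqref{eq:slice}, with $\|\varpi(s)\|_1=2s$, gives
\[
 |\partial_x^kg_1(t-s)|*\varpi(s)\lesssim(t-s)^{-k/2}\min\{1,s/\sqrt t\}\,\varpi(t).
\]
It remains to note that $\int_0^\infty s^{-3/2}\min\{1,s/\sqrt t\}\,ds\lesssim t^{-1/4}$.

In (e) we have $|Y|\lesssim E\langle x\rangle^{-1}$. The $L^1$ norm gives the first bound for $|x|\le4t$ and the second for $|r_1|\le2\sqrt t$. Elsewhere split the convolution at $|y|=|r_1|/2$. On the outer part use the decay of $Y$ for the first bound and that of $Y'$ for the second. On the inner part put all derivatives on the kernel, which carries a factor $e^{-r_1^2/(Ct)}$, and use $\|Y\|_1$. The boundary terms carry the same Gaussian factor.\qed

\subsection{Proof of Lemma~\ref{lem:end}}

(a) The bound on $\cI f$ follows from \eqref{eq:slice}. For the first derivative use \eqref{eq:slice2} and
\[
 \int_{t_0}^t(t-s)^{-1/2}s^{-5/4}(1+s^{3/4}t^{-1/2})\,ds\lesssim t^{-1/2}.
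\]
The majorant on the first cone, and the part $s\le\sigma$ of the majorant on the second cone, thus contribute $t^{-1/2}\Lambda_1=\rho_1^{-2}$. By \eqref{eq:cross}, the rest contributes $\hr_1^{-3/2}\hr_2^{-1/2}\varpi\lesssim\Phi_1$.

For the second derivative, the interval $s\le t/2$ contributes $t^{-1/2}\Phi_1$. On $s\ge t/2$ move one derivative to $f$. This contributes $t^{-1}\Omega_1+t^{-3/2}\hr_2^{-1/2}\varpi$. By \eqref{eq:weights}, all these terms are $\lesssim(\rho_1\rho_2)^{-1}$.

(b) By \eqref{eq:split} and the semigroup property, the difference equals $\partial_x\cI Q$ with $Q=O_2(t^{-1/2}\Lambda_1)$. It is $O_2(\Lambda_1)$ by Lemma~\ref{lem:conv}(a).

(c) For $s\le\sqrt t$, formulas \eqref{eq:split} and \eqref{eq:slice} give
\begin{align*}
 g_1(t-s)*f(s)-m(s)g_1(t)&=m(s)\big[g(r_1+2s,t)-g(r_1,t)\big]+\partial_xg_1(t-s)*Q(s)\\
 &=O_2(t^{-1/2}\Lambda_1).
\end{align*}
So this interval contributes $O_2(\Lambda_1)$. The interval $\sqrt t\le s\le\sigma$ contributes $O_2(\Gamma_1\log(\rho_1/\sqrt t))$, which is also $O_2(\Lambda_1)$.

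By \eqref{eq:cross}, the interval $s\ge\sigma$ contributes
\[
 \hr_1^{-1}\varpi,\qquad\hr_1^{-1}\hr_2^{-1/2}\varpi,\qquad t^{-1/2}\hr_1^{-1}\hr_2^{-1/2}\varpi
\]
to the derivatives of order $0$, $1$ and $2$. These are bounded by multiples of $t^{-1/2}$, $t^{-1}$ and $(\rho_1\rho_2)^{-1}$, which proves the first assertion. If $L_2f=O_0(t^{-2}\Omega_2)$, then \eqref{eq:material} replaces the middle bound by
\[
 \rho_2^{-3}+\sigma^{-1}\Gamma_1+\hr_1^{-2}\varpi\lesssim\Phi_1 .
\]
This proves the second assertion.\qed

\end{document}
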